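\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\br}{\mathrm{Br}\,}
\newcommand{\brun}{\mathrm{Br}_{\mathrm{un}}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\bad}{\mathrm{Bad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\title[The bad places of the Grunwald problem]{The bad places of the Grunwald problem for solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every number field $K$, we characterize the finite sets $S$ of places at which all Grunwald problems for all solvable groups have a solution. When $K$ is Galois over $\q$, the condition is that $S$ contain at most half of the places above each prime dividing the number of roots of unity in $K$. For solvable $K$-groups, we shrink the set of bad places given by Demarche, Lucchini Arteche and Neftin. We also show that, away from the smaller set, approximation for an arbitrary finite $K$-group can be tested modulo a solvable normal subgroup. The affirmative results use Demeio's theorem on the Brauer--Manin obstruction.\\

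{\bf MSC classes (2020):} 11R34, 14M17, 14G12, 12F12.
\end{abstract}

\maketitle

\section{Introduction}
The Grunwald--Wang theorem tells us where the completions of a cyclic extension of a number field can be prescribed: a constraint can only arise above $2$ \cite{Wan}. The aim of this paper is a statement of the same kind for solvable groups.

Let $K$ be a number field, $\gal(K)$ its absolute Galois group, and $\Gamma_v:=\gal(K_v)$ that of its completion at a place $v$. Let $G$ be a finite $K$-group, that is, a finite group with a continuous action of $\gal(K)$.

\bigskip
\noindent{\bf Approximation property.} We say that $G$ has \emph{approximation in} a finite set of places $S$ if
\[\HH^1(K,G)\to\prod_{v\in S}\HH^1(K_v,G)\]
is onto, and \emph{approximation away from} $T$ if this holds whenever $S\cap T=\emptyset$.
\bigskip

For constant $G$ this is the Grunwald problem: given homomorphisms $\Gamma_v\to G$ for $v\in S$, find a homomorphism $\gal(K)\to G$ inducing them up to conjugation.

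Let $\bad_G$ consist of the finite places that divide $|G|$ or ramify in the minimal splitting field of $G$. Approximation is known:
(1) in every $S$, for solvable groups of order prime to the number of roots of unity in a splitting field, by Neukirch \cite{Neu} and Lucchini Arteche \cite{LA14};
(2) away from $\bad_G$, for iterated semidirect products of abelian $K$-groups, by Demarche, Lucchini Arteche and Neftin \cite[Thm.~1.1]{DLN};
(3) away from $\bad_G$, for supersolvable groups by Harpaz and Wittenberg \cite{HW}, and for all solvable $K$-groups by Demeio \cite{Dem}.
In (3), one proves that the Brauer--Manin obstruction is the only one and then applies \cite[Cor.~6.3]{LA19}. Some nonsolvable groups are treated in \cite{BN}.

Approximation can fail at places dividing $|G|$ \cite[Thm.~1.2]{DLN} and at ramified places \cite{RM}. This leaves the question of which subsets of $\bad_G$ really carry an obstruction. Note that (1) never applies to a group of even order.

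\subsection{Main results}
Let $L/K$ be a finite Galois extension and $n\geq1$. Call a prime $\ell$ \emph{critical} if $\ell\mid n$ and $\mu_\ell\subset L$. For a finite place $v$, let $p_v$ be its residue characteristic and $e_v$ its ramification index in $L$. Put
\[T(L/K,n):=\{v\text{ finite}\;:\;p_ve_v\text{ is divisible by a critical prime}\}.\]
Our first result contains (1), (2) and (3).

\begin{thm}\label{thm T}
A solvable $K$-group of order $n$ split by $L$ has approximation away from $T(L/K,n)$.
\end{thm}

Over $\q$, every constant solvable group thus has approximation away from $2$, wild ramification at odd primes included.

Some of the remaining places can also be allowed, because one place above a critical prime may compensate for another. For constant groups we determine exactly when this happens. Let $\ell$ be a prime with $\mu_\ell\subset K$, and let $m$ be the number of roots of unity of $\ell$-power order in $K$. For $u,v$ above $\ell$, a homomorphism $f:\Gamma_u\to\Gamma_v$ induces a map $\HH^2(K_v,\mu_m)\to\HH^2(K_u,\mu_m)$. The local invariants identify both groups with $\frac1m\z/\z$, so this map is multiplication by an element $\deg f\in\z/m$.

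For $\ell=2$ we also need the element that occurs in Wang's theorem. Let $s\geq2$ be maximal such that $\zeta+\zeta^{-1}\in K$ for a primitive $2^s$-th root of unity $\zeta$, and put $\alpha:=2+\zeta+\zeta^{-1}$. A \emph{Wang place} is a place $u\mid2$ with $\alpha\notin\mu(K_u)K_u^{*2}$. For $\chi\in\Hom(\Gamma_u,\z/2)$, let $(\alpha,\chi)_u\in\frac12\z/\z$ be the invariant of the associated quaternion algebra. Finally, write $S_\ell$ for the set of places of $S$ above $\ell$.

\begin{thm}\label{thm criterion}
Let $K$ be any number field and $S$ a finite set of places. All constant solvable groups have approximation in $S$ if and only if the following holds for every prime $\ell$ with $\mu_\ell\subset K$. There are pairwise disjoint sets $U_v$, $v\in S_\ell$, of places above $\ell$ and outside $S$, and homomorphisms $f_u:\Gamma_u\to\Gamma_v$, $u\in U_v$, such that:
\begin{enumerate}
\item[(i)] $\sum_{u\in U_v}\deg f_u=-1$ for every $v\in S_\ell$;
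\item[(ii)] if $\ell=2$, then either some Wang place lies outside $S$ and all the $U_v$, or
\[(\alpha,\chi)_v=\sum_{u\in U_v}(\alpha,\chi\circ f_u)_u\quad\text{for all }v\in S_2,\ \chi\in\Hom(\Gamma_v,\z/2).\]
\end{enumerate}
\end{thm}

For Galois fields this comes down to counting places.

\begin{cor}\label{cor half}
Let $K$ be Galois over $\q$. The following are equivalent:
\begin{enumerate}
\item[(a)] all constant solvable groups have approximation in $S$;
\item[(b)] all constant semidirect products of two abelian groups have approximation in $S$;
\item[(c)] for each prime $\ell$ with $\mu_\ell\subset K$, at most half of the places above $\ell$ lie in~$S$.
\end{enumerate}
The implication $\mathrm{(a)}\Rightarrow\mathrm{(c)}$ holds over every number field.
\end{cor}

Over $\q(\sqrt{-7})$, for instance, it suffices to leave out either one of the two places above $2$.

The inductive step of \cite[Thm.~4.1]{DLN} carries approximation through split extensions with abelian kernel. We extend it to solvable kernels, and give a version for nonsplit extensions.

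\begin{thm}\label{thm relative intro}
Let $E$ be any finite $K$-group split by $L$, let $N$ be a solvable normal $K$-subgroup, and let $T\supset T(L/K,|N|)$ be finite. Then $E$ has approximation away from $T$ if and only if, for every finite $S$ disjoint from $T$, the sets $\HH^1(K,E)$ and $\prod_{v\in S}\HH^1(K_v,E)$ have the same image in $\prod_{v\in S}\HH^1(K_v,E/N)$.

In particular, if $E=N\rtimes G$ and $G$ has approximation away from $T$, then so does~$E$.
\end{thm}

\begin{cor}\label{cor large}
Let $E$ be a finite group with a solvable normal subgroup $N$ such that every abelian subgroup of $E$ has cyclic image in $E/N$. There is a number field $K_0$ such that $E$ has approximation away from $\bad_E$ over every number field $K\supset K_0$. The same conclusion holds for $\GL_2(\z/k)$ and $\SL_2(\z/k)$, for every $k\geq1$.
\end{cor}

The affirmative statements above depend on Demeio's theorem, at present a preprint, which is recalled as Theorem \ref{thm Demeio}. The negative statements do not use it.

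\subsection{Remaining problems}
The tame approximation problem of \cite[\S1.2]{DLN} asks whether every finite $K$-group has approximation away from $\bad_G$. An affirmative answer would solve the inverse Galois problem, and we do not settle it. For non-Galois $K$, the criterion of Theorem \ref{thm criterion} involves homomorphisms between local Galois groups, and we have not reduced it to numerical invariants. Nor do we give an exact criterion for nonconstant groups.

\section{Preliminaries}

\subsection{Local Galois groups}\label{sec local}
All homomorphisms and cocycles are continuous. We regard $\Gamma_v$ as a subgroup of $\gal(K)$ through an embedding $\bar K\subset\bar K_v$. When a place is produced by Chebotarev's theorem, we choose this embedding so that the Frobenius is the prescribed element, and not merely a conjugate.

Let $F$ be a finite extension of $\q_p$ with residue field of size $q_F$. We use the following facts from \cite[Ch.~VII]{NSW}.
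\begin{itemize}
\item The group $\gal(F)$ is prosolvable and has finitely many homomorphisms to a given finite group.
\item Let $\sigma_F,\tau_F\in\gal(F)$ lift the Frobenius and a generator of tame inertia. Evaluation at $(\sigma_F,\tau_F)$ identifies the tame homomorphisms to a finite group with the pairs $(x,y)$ such that $xyx^{-1}=y^{q_F}$. For $F=K_v$ we write $q_v,\sigma_v,\tau_v$.
\item If $\mu_\ell\subset F$, then $\HH^2(F,\z/\ell)$ has dimension $1$ and the cup product on $\HH^1(F,\z/\ell)$ is perfect. The latter space has dimension $2$ if $\ell\neq p$, and $[F:\q_\ell]+2$ if $\ell=p$.
\item A closed subgroup $I\subset\gal(F)$ of index divisible by $\ell^\infty$ has $\mathrm{cd}_\ell\,I\leq1$.
\end{itemize}

\subsection{Cohomology and twisting}
Let $H$ be a finite $K$-group split by a Galois extension $M/K$ with group $\Delta$. For $F=K$ or $K_v$, a cocycle $a\in Z^1(F,H)$ amounts to a homomorphism
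\[\varphi_a:\gal(F)\to H\rtimes\Delta,\qquad\sigma\mapsto(a_\sigma,\sigma),\]
lifting the natural map to $\Delta$. Two cocycles are cohomologous, written $a\sim a'$, exactly when these homomorphisms are conjugate under $H$.

If $\mu_d\subset M$, $\beta\in\HH^2(H\rtimes\Delta,\mu_d)$ and $a\in Z^1(K_v,H)$, put
\[\beta(a):=\inv_v(\varphi_a^*\beta)\in\q/\z.\]
This depends only on the class of $a$. It vanishes if and only if $\varphi_a$ lifts to the extension of $H\rtimes\Delta$ by $\mu_d$ defined by $\beta$. We call $\beta$ \emph{normalized} if its restriction to $\Delta$ is zero. The extension then has the form $\tilde H\rtimes\Delta$, with $\tilde H$ a central extension of $H$ by $\mu_d$.

Let $N$ be a normal $K$-subgroup of $E$ and $c\in Z^1(K,E)$. The twist ${}_cN$ is $N$ with the action $x\mapsto c_\sigma\,{}^\sigma x\,c_\sigma^{-1}$. The map $a\mapsto ac$ is a bijection from $Z^1(F,{}_cN)$ to the set of cocycles in $Z^1(F,E)$ equal to $c$ modulo $N$, and it preserves $\sim$. A class in $\HH^1(F,E)$ with the same image as $c$ in $\HH^1(F,E/N)$ has a representative $ac$. See \cite[I, \S5]{Ser}.

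\subsection{Homogeneous spaces}
Embed $H$ in some $\SL_t$ and put $X:=\SL_t/H$. The natural map $X(K_v)\to\HH^1(K_v,H)$ is surjective and locally constant. By \cite[\S3]{LA19},
\[\br X=\HH^2(H\rtimes\gal(K),\bar K^*),\]
and the value of $b\in\br X$ at a local point of class $[a]$ has invariant $b(a):=\inv_v(\varphi_a^*b)$.

Let $B(H)$ be the group of classes in the unramified Brauer group $\brun X$ that vanish at the base point, so that $\brun X=\br K\oplus B(H)$. Each $b\in B(H)$ extends to a smooth compactification of $X$. Hence, for all but finitely many $v$, one has $b(a)=0$ for every $a\in Z^1(K_v,H)$.

\begin{thm}[Demeio {\cite[Thm.~1.1, Cor.~1.3]{Dem}}]\label{thm Demeio}
If $H$ is solvable, then $X(K)$ is dense in the subset of $\prod_vX(K_v)$ orthogonal to $\brun X$.
\end{thm}

Taking the base point at the places outside $S$ gives the form we use.

\begin{cor}\label{cor BM}
Let $H$ be solvable, $S$ finite, and $a_v\in Z^1(K_v,H)$ for $v\in S$. If $\sum_{v\in S}b(a_v)=0$ for all $b\in B(H)$, there is $a\in Z^1(K,H)$ with $a|_{\Gamma_v}\sim a_v$ for $v\in S$.
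\end{cor}

For iterated semidirect products of abelian $K$-groups, Theorem \ref{thm Demeio} is due to Harari \cite{Har}. In Theorem \ref{thm T} and in the sufficiency part of Theorem \ref{thm criterion}, solvability enters only through Corollary \ref{cor BM}. These statements therefore hold for any finite group for which the Brauer--Manin obstruction is the only one.

\subsection{The unramified Brauer group}
The group $B(H)$ is killed by $|H|$, since its elements vanish on the subgroup $\gal(K)$ of index $|H|$. The first lemma is a finite-level form of a lemma in \cite[\S5]{LA19}. For constant groups, both lemmas are close to results of Colliot-Th\'el\`ene \cite{CT}.

\begin{lem}\label{lem level}
Let $H$ be split by $L$, let $d$ be the $\ell$-part of $|H|$, and put $M:=L(\mu_{d^2})$ and $\Delta:=\gal(M/K)$. Every $\ell$-primary $b\in B(H)$ comes from a normalized class in $\HH^2(H\rtimes\Delta,\mu_d)$. If $\mu_\ell\not\subset L$, then $b=0$.
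\end{lem}

\begin{proof}
We may assume $d>1$. As $db=0$, the class $b$ lifts to $\HH^2(H\rtimes\gal(K),\mu_d)$. The lift vanishes on $\gal(K)$, because $\HH^2(K,\mu_d)$ injects into $\br K$. It is thus given by an extension $\tilde H\rtimes\gal(K)$, and we must show that $M$ splits $\tilde H$.

An element $\sigma\in\gal(M)$ acts trivially on $H$ and on $\mu_d$. Hence ${}^\sigma\tilde h=\kappa(h)\tilde h$ for a homomorphism $\kappa:H\to\mu_d$, where $h$ is the image of $\tilde h$. It suffices to prove $\kappa(h)=1$ when $h$ has $\ell$-power order, in which case $\tilde h^{d^2}=1$.

Let $M'\supset M$ be a finite Galois extension of $K$ splitting $\tilde H$. Choose a finite place $v\nmid\ell$, unramified in $M'$, at which $b$ vanishes identically and such that $\sigma_v=\sigma$ on $M'$. Then $q_v\equiv1\bmod d^2$ and $H$ is constant over $K_v$, so $\sigma_v\mapsto1$, $\tau_v\mapsto h$ defines a cocycle $a$. Since $b(a)=0$, the map $\varphi_a$ lifts to $\tilde H\rtimes\gal(M'/K)$. The lift is tame as $v\nmid\ell$. The tame relation gives ${}^\sigma\tilde h=\tilde h^{q_v}=\tilde h$ for some lift $\tilde h$ of $h$, as required.

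If $\mu_\ell\not\subset L$, some $\theta\in\gal(M/L)$ acts on $\mu_d$ by an integer $j\not\equiv1\bmod\ell$. It is central in $H\rtimes\Delta$, because $\Delta\subset\gal(L/K)\times(\z/d^2)^*$. Conjugation by $\theta$ acts on $\HH^2(H\rtimes\Delta,\mu_d)$ both trivially and by $j$, so this group is zero.
\end{proof}

For a constant group $G$, inflation--restriction and Hilbert 90 give $B(G)\subset\HH^2(G,K^*)$, with trivial action on $K^*$. For $x\in K^*$ and $\chi\in\Hom(G,\q/\z)=\HH^2(G,\z)$, write $(x,\chi):=x\cup\chi\in\HH^2(G,K^*)$. We identify $\z/2$ with $\frac12\z/\z$.

\begin{lem}\label{lem constant}
For constant $G$, every $b\in B(G)$ is the sum of a class coming from $\HH^2(G,\mu(K))$ and a class $(\alpha,\chi)$ with $\chi\in\Hom(G,\z/2)$.
\end{lem}

\begin{proof}
Let $\kappa$ be the image of $b$ in $\HH^2(G,K^*/\mu(K))=\Hom(G,K^*\otimes\q/\z)$. Let $g\in G$ have order $k$. The restriction of $b$ to $\langle g\rangle$ is $(x,\chi_g)$, where $\chi_g(g)=1/k$ and $x\in K^*$, and then $\kappa(g)=x\otimes\frac1k$.

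Since $b$ vanishes at almost all places, local duality shows that $x$ is a $k$-th power in almost all $K_v$. By the Grunwald--Wang theorem \cite[Ch.~X, Thm.~1]{AT}, either $x\in K^{*k}$, or $k$ is even and $x\in\alpha^{k/2}K^{*k}$. So $\kappa$ takes values in $\{0,\alpha\otimes\frac12\}$. For a suitable $\chi$, the class $b-(\alpha,\chi)$ therefore dies in $\HH^2(G,K^*/\mu(K))$.
\end{proof}

\section{Reoccurrence}
In \cite[\S3]{DLN}, a local class at a place outside $\bad_G$ is copied to infinitely many other places. A wildly ramified class cannot be copied in this way. We therefore work with one prime $\ell$ at a time, and copy only the part of the class detected by $\ell$-primary cohomology.

\begin{pro}\label{prop reoccurrence}
Let $H$ be a finite $K$-group split by $L$ and $d$ a power of a prime $\ell$. Put $M:=L(\mu_{d^2})$ and $\Pi:=H\rtimes\gal(M/K)$. Let $v$ be archimedean, or finite with $\ell\nmid p_ve_v$, and let $a\in Z^1(K_v,H)$. Then for infinitely many finite places $w$ there is $a'\in Z^1(K_w,H)$ such that:
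\begin{enumerate}
\item for normalized $\beta\in\HH^2(\Pi,\mu_d)$, one has $\beta(a')=0$ if and only if $\beta(a)=0$;
\item if $v$ is finite, the image of $\varphi_{a'}$ in $\Pi$ is an $\ell$-subgroup of the image of $\varphi_a$.
\end{enumerate}
\end{pro}

\begin{proof}
Suppose first that $v$ is finite. Let $\gal(F)\subset\Gamma_v$ be the preimage of an $\ell$-Sylow subgroup of $\varphi_a(\Gamma_v)$. As $[F:K_v]$ is prime to $\ell$, restriction to $F$ is injective on $\HH^2(K_v,\mu_d)$. As $v\nmid\ell$, the map $\varphi_a|_{\gal(F)}$ is tame. Put $x:=\varphi_a(\sigma_F)$ and $y:=\varphi_a(\tau_F)$. The inertia group of $v$ in $M/K$ has order $e_v$, which is prime to $\ell$, so $y\in H$.

Let $r$ be the $\ell$-part of $d|\Pi|$. Infinitely many $w\nmid\ell$ are unramified in $M(\mu_r)$ and have $\sigma_w=\sigma_F$ on this field. For these, $q_w\equiv q_F\bmod r$. Thus $\sigma_w\mapsto x$, $\tau_w\mapsto y$ defines a homomorphism $\Gamma_w\to\Pi$. It lifts the natural map to $\gal(M/K)$, so it equals $\varphi_{a'}$ for a cocycle $a'$, and (2) holds.

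In the extension defined by $\beta$, the preimage of $\langle x,y\rangle$ has order dividing $r$. Hence any lift of $\varphi_a|_{\gal(F)}$ or of $\varphi_{a'}$ is tame. Either map therefore lifts if and only if $x$ and $y$ have lifts with $\tilde x\tilde y\tilde x^{-1}=\tilde y^{q_F}$. This proves (1).

Suppose now that $v$ is real, with $\Gamma_v=\{1,\iota\}$. Then $y:=a_\iota$ satisfies ${}^\iota y=y^{-1}$. Put $r:=d|\Pi|$, and take $w\nmid r$ unramified in $M(\mu_r)$ with $\sigma_w=\iota$ on this field. Then $q_w\equiv-1\bmod r$, and we define $\varphi_{a'}$ by $\sigma_w\mapsto(1,\iota)$, $\tau_w\mapsto(y,1)$. Let $\tilde H\rtimes\gal(M/K)$ be the extension defined by a normalized $\beta$. Each of $\varphi_a$ and $\varphi_{a'}$ lifts if and only if $y$ has a lift $\tilde y\in\tilde H$ with ${}^\iota\tilde y=\tilde y^{-1}$.

For complex $v$, take $a'=1$.
\end{proof}

\begin{cor}\label{cor vanishing}
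Let $H$ be split by $L$ and let $b\in B(H)$ be $\ell$-primary. If $v$ is archimedean or $\ell\nmid p_ve_v$, then $b(a)=0$ for all $a\in Z^1(K_v,H)$.
\end{cor}

\begin{proof}
Represent $b$ by a normalized class as in Lemma \ref{lem level}. In Proposition \ref{prop reoccurrence}, choose $w$ among the places where $b$ vanishes identically.
\end{proof}

\section{Weak approximation away from $T(L/K,n)$}

\begin{proof}[Proof of Theorem \ref{thm T}]
Let $G$ be the given group. By Lemma \ref{lem level}, the $\ell$-primary part of $B(G)$ is zero unless $\ell$ is critical. By Corollary \ref{cor vanishing}, all of $B(G)$ then vanishes at every place outside $T(L/K,n)$. Corollary \ref{cor BM} concludes.
\end{proof}

We prove Theorem \ref{thm relative intro} in a form that allows restrictions on the local classes. Keep its notation, and put $G:=E/N$ and $n:=|N|$. Let $\mathcal F$ be a family of subgroups of $G\rtimes\gal(L/K)$ that contains the cyclic ones and is closed under conjugation and under taking subgroups. Call $\xi\in Z^1(K_v,E)$ \emph{allowed} if $v\notin T$ and the image of $\varphi_\xi$ in $G\rtimes\gal(L/K)$ belongs to $\mathcal F$.

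\begin{thm}\label{thm relative}
Assume that for every finite family $(\xi_v)_{v\in S}$ of allowed cocycles, some global class in $\HH^1(K,E)$ agrees with $\xi_v$ in $\HH^1(K_v,G)$ for all $v\in S$. Then for every such family, some global class agrees with $\xi_v$ in $\HH^1(K_v,E)$ for all $v\in S$.
\end{thm}

\begin{rem}
The family of all subgroups gives the nontrivial implication of Theorem \ref{thm relative intro}. If $E=N\rtimes G$ and $G$ has approximation away from $T$, the section $G\to E$ provides the required global classes.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm relative}]
Fix an allowed family $(\xi_v)_{v\in S}$. As in \cite[\S4]{DLN}, we add auxiliary places and then twist. The hypothesis controls a global cocycle only modulo $N$, so we first gain full control at some auxiliary places.

\subsection*{Step 1: Control at auxiliary places}
Let $P_1,\dots,P_k$ be infinite sets of places, not necessarily distinct, and let an allowed cocycle $\eta_{i,w}$ be given for each $w\in P_i$. We claim that there are $c\in Z^1(K,E)$ and distinct places $w_i\in P_i\smallsetminus S$ such that $c$ agrees with $\xi_v$ in $\HH^1(K_v,G)$ for $v\in S$, and $c|_{\Gamma_{w_i}}\sim\eta_{i,w_i}$ for all $i$.

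Every twist ${}_cN$ is split by a Galois extension of $K$ of degree at most $|E|\,[L:K]$. By Lemma \ref{lem level}, there is thus an integer $C$ with $|B({}_cN)|\leq C$ for all $c$. Choose pairwise disjoint sets $Q_i\subset P_i\smallsetminus S$ of size $C$. The hypothesis gives $c_0\in Z^1(K,E)$ agreeing modulo $N$ with the classes of the $\xi_v$ and of the $\eta_{i,w}$, $w\in Q_i$.

For $w\in Q_i$, write $\eta_{i,w}\sim a_wc_0$ with $a_w\in Z^1(K_w,{}_{c_0}N)$. The $C$ characters $b\mapsto b(a_w)$ of $B({}_{c_0}N)$ lie in a group of order at most $C$. Two of their $C+1$ partial sums coincide, so they sum to zero over a nonempty subset $Q_i'\subset Q_i$. Corollary \ref{cor BM} gives $a\in Z^1(K,{}_{c_0}N)$ inducing the class of $a_w$ for all $w\in\bigcup_i Q_i'$. Take $c:=ac_0$ and any $w_i\in Q_i'$.

\subsection*{Step 2: Choice of the auxiliary conditions}
Put $H:=E\times_GE$. A cocycle in $H$ is a pair $(\xi,\eta)$ of cocycles in $E$ that are equal modulo $N$. For each critical prime $\ell$, let $d_\ell$ be the $\ell$-part of $n$ and $\Delta_\ell:=\gal(L(\mu_{d_\ell^2})/K)$. Let $B_\ell$ be the finite group of normalized classes in $\HH^2(H\rtimes\Delta_\ell,\mu_{d_\ell})$. A local pair defines a character $\lambda_\ell(\xi,\eta):\beta\mapsto\beta(\xi,\eta)$ of $B_\ell$.

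Consider the finitely many triples consisting of a finite place $v\in S$, a critical prime $\ell$, and a pair $(\xi,\eta)\in Z^1(K_v,H)$ with $\xi\sim\xi_v$. Since $v\notin T$, Proposition \ref{prop reoccurrence} applies to each triple. It gives an infinite set $P$ of places $w$, with pairs $(\xi'_w,\eta'_w)$. We may assume that these places are outside $T$, prime to $n$ and unramified in $L$, and that $\lambda_\ell(\xi'_w,\eta'_w)$ does not depend on $w$. By (1), this character has the same kernel as $\lambda_\ell(\xi,\eta)$, so the two generate the same cyclic group. Hence
\begin{equation}\label{eq cancel}
\lambda_\ell(\xi,\eta)+j\,\lambda_\ell(\xi'_w,\eta'_w)=0\quad\text{for some }0\leq j<n.
\end{equation}
By (2), the cocycles $\eta'_w$ are allowed. Also by (2), for a critical $\ell'\neq\ell$ the map $\Gamma_w\to H\rtimes\Delta_{\ell'}$ sends inertia to an $\ell$-group. It factors through an extension of $\hat\z$ by $\z_\ell$, which has $\ell'$-cohomological dimension $1$. Thus
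\begin{equation}\label{eq other}
\lambda_{\ell'}(\xi'_w,\eta'_w)=0\quad\text{for }\ell'\neq\ell.
\end{equation}

We apply Step 1 to the following list. For each triple, take $n$ copies of $P$ with the cocycles $\eta'_w$. For each $g\in E$, take the finite places $w\notin T$ that split completely in $L(\mu_{n^2})$, with the unramified homomorphism $\sigma_w\mapsto g$. Let $c$ be the resulting cocycle.

\subsection*{Step 3: The Brauer group of the twist}
The restriction of $c$ to $\gal(L(\mu_{n^2}))$ is a homomorphism whose image meets every conjugacy class of $E$. It is therefore surjective. Let $L_c$ be the field fixed by the kernel of $\varphi_c:\gal(K)\to E\rtimes\gal(L/K)$. It splits ${}_cN$ and is linearly disjoint from $L(\mu_{n^2})$ over $L$. By Lemma \ref{lem level}, the $\ell$-primary part of $B({}_cN)$ is zero unless $\ell$ is critical.

For critical $\ell$, the map $\varphi_c$ identifies $\gal(L_c(\mu_{d_\ell^2})/K)$ with $E\rtimes\Delta_\ell$. The isomorphism
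\[N\rtimes(E\rtimes\Delta_\ell)\to H\rtimes\Delta_\ell,\qquad(x,(g,\delta))\mapsto((xg,g),\delta),\]
carries $\varphi_a$ to $\varphi_{(ac,c)}$ for every local cocycle $a$ in ${}_cN$. So, by Lemma \ref{lem level}, for each $\ell$-primary $b\in B({}_cN)$ there is $\beta\in B_\ell$ such that
\begin{equation}\label{eq compare}
b(a)=\lambda_\ell(ac,c)(\beta)\quad\text{for all local cocycles }a.
\end{equation}

\subsection*{Step 4: Conclusion}
For $v\in S$, write $\xi_v\sim a_vc$. If $v$ is finite and $\ell$ is critical, then $(v,\ell,(a_vc,c|_{\Gamma_v}))$ is one of the triples of Step 2. Select $j$ of the $n$ places that Step 1 produced for it, with $j$ as in \eqref{eq cancel}. At a selected place $w$ we have $\eta'_w\sim c|_{\Gamma_w}$. Conjugating by a diagonal element of $H$, we get $(\xi'_w,\eta'_w)\sim(a_wc,c)$ for some $a_w\in Z^1(K_w,{}_cN)$.

Let $S'$ be the union of $S$ and all the selected places. Archimedean places contribute nothing to $\sum_{v\in S'}b(a_v)$, by Corollary \ref{cor vanishing}. By \eqref{eq cancel}, \eqref{eq other} and \eqref{eq compare}, this sum is then zero for all $b\in B({}_cN)$. Corollary \ref{cor BM} gives $a\in Z^1(K,{}_cN)$ inducing the classes of the $a_v$, and $ac$ is the desired cocycle.
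\end{proof}

To prove Corollary \ref{cor large} we check the hypothesis of Theorem \ref{thm relative} by specializing a cover of the line, in the manner of \cite{DG,KN}. Specialization of one such cover cannot by itself give the corollary when $E$ has a noncyclic abelian subgroup, cf.~\cite[\S3]{KN}.

\begin{proof}[Proof of Corollary \ref{cor large}]
Apply the Riemann existence theorem to the tuple made of all pairs $(g,g^{-1})$, $g\in E$. We get a smooth projective curve $Y$ over $\bar\q$ with a faithful action of $E$, such that $Y/E=\mathbb P^1$ and each $g\in E$ fixes a point $y_g$. Let $K_0\supset\mu_{|E|}$ be a number field over which all of this is defined, and let $K\supset K_0$. Take $L=K$ and $T=\bad_E$, and let $\mathcal F$ be the family of cyclic subgroups of $G=E/N$.

For finite $v\notin T$ we have $q_v\equiv1\bmod|E|$. So at every place $v\notin T$, every homomorphism $\xi_v:\Gamma_v\to E$ has abelian image, and is allowed. Let $g\in E$ map to a generator of its image in $G$. By Kummer theory, the map $\Gamma_v\to G$ lifts to $c_v:\Gamma_v\to\langle g\rangle$.

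The twist of $Y$ by $c_v$ has the smooth $K_v$-point $y_g$, hence infinitely many $K_v$-points. So $c_v$ is the class of the fiber of $Y$ over some $t_v\in\mathbb P^1(K_v)$ that is not a branch point. Given finitely many such $v$, the fiber over a point of $\mathbb P^1(K)$ close to the $t_v$ induces the classes $c_v$. Theorem \ref{thm relative} now applies.

For $E=\GL_2(\z/p^i)$ or $\SL_2(\z/p^i)$, let $N$ be the kernel of $E\to\mathrm{PGL}_2(\F_p)$, which is solvable. A nonscalar $g\in\GL_2(\F_p)$ has centralizer $\F_p[g]^*$, and $\F_p[g]^*/\F_p^*$ is cyclic of order $p-1$, $p$ or $p+1$. So the hypothesis holds. The case of $\z/k$ follows by taking direct products.
\end{proof}

\section{Weak approximation above the critical primes}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm criterion}]
Let $G$ be solvable and $a_v\in\Hom(\Gamma_v,G)$ for $v\in S$. For each $\ell$ with $\mu_\ell\subset K$, each $v\in S_\ell$ and each $u\in U_v$, put $a_u:=a_v\circ f_u$. Let $S'$ be the union of $S$ and all the $U_v$. For $z\in\HH^2(G,\mu_m)$, condition (i) gives
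\begin{equation}\label{eq z}
\sum_{u\in S'_\ell}z(a_u)=\sum_{v\in S_\ell}\Bigl(1+\sum_{u\in U_v}\deg f_u\Bigr)z(a_v)=0.
\end{equation}
We also need
\begin{equation}\label{eq chi}
\sum_{u\in S'_2}(\alpha,\chi\circ a_u)_u=0\quad\text{for all }\chi\in\Hom(G,\z/2).
\end{equation}
This holds under the second alternative of (ii). Under the first, let $u_0\notin S'$ be a Wang place. The left side of \eqref{eq chi} is linear in $\chi$, so it equals $\chi(g)$ for some $g\in G$ of $2$-power order. The pro-$2$ completion of $K_{u_0}^*$ modulo torsion is a free $\z_2$-module in which $\alpha$ is not divisible by $2$. Local class field theory thus gives $\psi:\Gamma_{u_0}\to\z_2$ with $(\alpha,\psi\bmod2)_{u_0}\neq0$.

Add $u_0$ to $S'$, with $a_{u_0}(\sigma):=g^{\psi(\sigma)}$. Then \eqref{eq chi} holds. Equation \eqref{eq z} is unaffected, because $a_{u_0}$ factors through $\z_2$, which has cohomological dimension $1$.

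Now let $b\in B(G)$ be $\ell$-primary and nonzero. By Lemma \ref{lem level}, $\mu_\ell\subset K$. By Corollary \ref{cor vanishing}, only the places above $\ell$ contribute to $\sum_{u\in S'}b(a_u)$. Their total contribution is zero, by \eqref{eq z}, \eqref{eq chi} and the $\ell$-primary part of Lemma \ref{lem constant}. Corollary \ref{cor BM} concludes.
\end{proof}

\begin{lem}\label{lem Galois}
Let $K/\q$ be Galois, $\mu_\ell\subset K$, and $u,v$ places above $\ell$. There is an isomorphism $f:\Gamma_u\to\Gamma_v$ of degree $-1$ which, if $\ell=2$, satisfies $(\alpha,\chi\circ f)_u=(\alpha,\chi)_v$ for all $\chi\in\Hom(\Gamma_v,\z/2)$.
\end{lem}

\begin{proof}
Choose $\rho\in\gal(\q)$ carrying the chosen place of $\bar K$ above $u$ to the one above $v$. The decomposition group of the latter in $\gal(\q)$ acts on $\mu_{\ell^\infty}$ through all of $\z_\ell^*$. We may therefore assume that $\rho$ inverts $\mu_{\ell^\infty}$. As $\rho(K)=K$, it extends to an isomorphism $\bar K_u\to\bar K_v$ sending $K_u$ to $K_v$. Put $f(\sigma):=\rho\sigma\rho^{-1}$. Transport by $\rho$, of the Galois group and the coefficients together, preserves local invariants. Both assertions follow, since $\rho$ acts as $-1$ on $\mu_m$ and, for $\ell=2$, fixes $\alpha$.
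\end{proof}

\section{Counterexamples to weak approximation}
Fix a prime $\ell$ with $\mu_\ell\subset K$ and a finite set $S$. Let $U$ be the set of places above $\ell$ that are not in $S$. We first show that some solvable group lacks approximation in $S$ when the condition of Theorem \ref{thm criterion} fails, and then give explicit examples.

\begin{lem}\label{lem subgroups}
Let $v\mid\ell$, and let $I\subset\Gamma_v$ be a closed subgroup with $\HH^1(I,\z/\ell)$ finite. Then $I$ is open or $\mathrm{cd}_\ell\,I\leq1$. The second case holds if $I$ is topologically generated by two elements.
\end{lem}

\begin{proof}
If $\mathrm{cd}_\ell\,I>1$, the $\ell$-part of the index of $I$ is finite. So $I$ has index prime to $\ell$ in all sufficiently small open subgroups $\gal(F)$ containing it. For these, $\HH^1(F,\z/\ell)$ injects into $\HH^1(I,\z/\ell)$, which bounds $[F:\q_\ell]$. Hence $I$ is open. An open subgroup has $\dim\HH^1(I,\z/\ell)\geq3$.
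\end{proof}

Let $P$ be the free product of the $\Gamma_v$, $v\in S_\ell$, in the category of prosolvable groups. Let $\pi_v:P\to\Gamma_v$ be the retraction that kills the other factors. The next lemma is in the spirit of Pop's results on prosolvable subgroups of free products \cite{Pop}. We use the Kurosh theorem for open subgroups, and the fact that $\HH^2$ of a free product is the direct sum of the $\HH^2$ of its factors \cite[Ch.~IV, \S\S1--2]{NSW}.

\begin{lem}\label{lem free product}
Let $u\mid\ell$ and let $f:\Gamma_u\to P$ be a homomorphism. If $\pi_v\circ f$ has open image, then $\pi_{v'}\circ f$ is trivial for every $v'\neq v$.
\end{lem}

\begin{proof}
Let $Q$ be a finite quotient of $\Gamma_{v'}$, and replace $P$ by its quotient $\Gamma_v*Q$. We must show that the image $Q_0$ of $\Gamma_u$ in $Q$ is trivial. Choose a prime $p\neq\ell$ dividing neither $|Q|$ nor the index of $\pi_vf(\Gamma_u)$. Put
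\begin{gather*}
\Gamma':=\gal(K_v(\mu_p)),\qquad P':=\ker\bigl(P\to(\Gamma_v/\Gamma')\times Q\bigr),\\
R:=f^{-1}(P')\cap\gal(K_u(\mu_p)).
\end{gather*}
Then $R$ is open and normal in $\Gamma_u$, of index prime to $p$. Cohomology is taken with coefficients in $\z/p$. Both $\HH^1(R)$ and $\HH^1(\Gamma')$ have dimension $2$ and a perfect cup product.

The double cosets $P'\backslash P/\Gamma_v$ are indexed by $Q$. By the Kurosh theorem, $P'$ is the free product of a free prosolvable group and of conjugates $\Gamma'_q$ of $\Gamma'$, for $q\in Q$. Thus $\HH^2(P')=\bigoplus_qD_q$, where $D_q$ is the line of classes vanishing on all $\Gamma'_{q'}$ with $q'\neq q$. Conjugation by $P$ permutes these lines through the translation action of $Q$.

Call $q$ \emph{active} if $f^*D_q\neq0$ in $\HH^2(R)$. The set of active elements is stable under translation by $Q_0$, so it suffices to show that it has exactly one element.

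The subgroup $\pi_vf(R)$ has index prime to $p$ in $\Gamma'$. Hence $\HH^1(\Gamma')\to\HH^1(R)$ is injective, and so bijective. Taking cup products shows that $\HH^2(\Gamma')\to\HH^2(R)$ is nonzero. This map factors through $\HH^2(P')$, so some $q$ is active.

Let $W_q\subset\HH^1(P')$ be the plane of characters that are trivial on all free factors other than $\Gamma'_q$. The cup product $W_q\times W_q\to D_q$ is perfect, and $W_q\cup W_{q'}=0$ for $q\neq q'$. If $q$ is active, $f^*$ is therefore injective on $W_q$, and $f^*W_q=\HH^1(R)$. Two active elements would make the cup product on $\HH^1(R)$ vanish.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm criterion}]
Assume that all solvable groups have approximation in $S$, hence in $S_\ell$. For $v\in S_\ell$, let $z_v\in\HH^2(K_v,\mu_m)$ have invariant $1/m$. Below, $\chi$ runs over $\Hom(\Gamma_v,\z/2)$, and the statements involving $\chi$ are made only for $\ell=2$.

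\subsection*{Step 1: Removing the places prime to $\ell$}
Let $o_\chi\in\HH^2(\Gamma_v,\z/2^s)$ be the obstruction to lifting $\chi$ to $\z/2^{s+1}$. By Lemma \ref{lem subgroups}, the finitely many classes $z_v,o_\chi$ vanish on the closed subgroup generated by any two elements $x,y\in\Gamma_v$. So they vanish on $\langle x,y\rangle J$ for some open normal subgroup $J$. By compactness of $\Gamma_v^2$, one $J$ works for all pairs.

There are finitely many subgroups $\langle x,y\rangle J$. Hence $\Gamma_v$ has a finite quotient $V_v$ on which $z_v$ and all $\chi$ are defined, and such that $z_v$ and the $o_\chi$ vanish on every subgroup of $V_v$ with two generators.

Let $u$ be any place not above $\ell$ and $a:\Gamma_u\to V_v$. The $\ell$-Sylow subgroups of $a(\Gamma_u)$ are generated by two elements, so $a^*z_v=0$ and $a^*o_\chi=0$.

For $\ell=2$, one of $\alpha,-\alpha,-1$ is a square in $K_u$. This is clear for archimedean $u$, and for finite $u$ it holds because $\alpha$ is a unit. If $-1$ is a square, then $\zeta\in K_u$ and $\alpha=\zeta^{-1}(1+\zeta)^2$. In all cases $\alpha\in\mu_{2^s}(K_u)K_u^{*2}$. Since $\chi\circ a$ is divisible by $2^s$ in $\Hom(\Gamma_u,\q/\z)$, we get $(\alpha,\chi\circ a)_u=0$.

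\subsection*{Step 2: Passing to the limit}
Let $G$ be a finite quotient of $P$ through which $P\to\prod_vV_v$ factors. By assumption, some homomorphism $\gal(K)\to G$ induces the natural maps $\Gamma_v\to G$, $v\in S_\ell$, up to conjugation. For $u\in U$, let $h_u:\Gamma_u\to G$ be its restriction, and $h_{u,v}$ the composite of $h_u$ with $G\to V_v$. Global reciprocity and Step 1 give, for all $v\in S_\ell$ and all $\chi$,
\begin{equation}\label{eq reciprocity}
\frac1m+\sum_{u\in U}\inv_u(h_{u,v}^*z_v)=0,\qquad(\alpha,\chi)_v+\sum_{u\in U}(\alpha,\chi\circ h_{u,v})_u=0.
\end{equation}
So the finite set of families $(h_u)\in\prod_{u\in U}\Hom(\Gamma_u,G)$ satisfying \eqref{eq reciprocity} is nonempty. The inverse limit of these sets over $G$ is nonempty as well. We obtain $h_u:\Gamma_u\to P$, $u\in U$, such that the maps $h_{u,v}:=\pi_v\circ h_u$ satisfy \eqref{eq reciprocity}.

\subsection*{Step 3: Separating the places}
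Let $U_v$ be the set of $u\in U$ for which $h_{u,v}$ has open image, and put $f_u:=h_{u,v}$ for $u\in U_v$. By Lemma \ref{lem free product}, the $U_v$ are disjoint, and $h_{u,v}$ is trivial for $u\in U_{v'}$ with $v'\neq v$.

If $u\in U$ lies in none of these sets, the image $I$ of $h_{u,v}$ has $\mathrm{cd}_\ell\,I\leq1$ by Lemma \ref{lem subgroups}. Then $h_{u,v}^*z_v=0$. The first equation of \eqref{eq reciprocity} now gives (i).

Let $\ell=2$, and suppose that no such $u$ is a Wang place. As $\mathrm{cd}_2\,I\leq1$, the character $\chi|_I$ lifts to $\z/2^k$ for every $k$. So $\chi\circ h_{u,v}$ pairs trivially with $\mu(K_u)K_u^{*2}$, which contains $\alpha$. The second equation of \eqref{eq reciprocity} gives (ii).
\end{proof}

The following construction is a variant of \cite[Thm.~5.1]{DLN}. It needs only the $\ell$-th roots of unity, and $S$ need not contain all the places above $\ell$. For $v\mid\ell$, put $n_v:=[K_v:\q_\ell]+2$.

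\begin{pro}\label{prop example}
If $\sum_{v\in S_\ell}n_v>\sum_{u\in U}n_u$, there is a constant group $E=A\rtimes V$, with $A$ and $V$ elementary abelian $\ell$-groups, that does not have approximation in $S$.
\end{pro}

\begin{proof}
Let $V_v$ now be the maximal elementary abelian $\ell$-quotient of $\Gamma_v$, which has dimension $n_v$, and put $V:=\bigoplus_{v\in S_\ell}V_v$. Define $V$-modules $M_v$ by
\[0\to M_v\to\bigoplus_W\F_\ell[V/W]\to\F_\ell[V/V_v]\to0,\]
where $W$ runs over the hyperplanes of $V_v$. Let $\gamma_v\in\HH^1(V,M_v)$ be the coboundary of the sum $\nu$ of all elements of $V/V_v$.

Let $D\subset V$ be a subgroup not containing $V_v$, and choose $W\supset D\cap V_v$. Then $D$ acts on $V/W$ and $V/V_v$ with the same stabilizers. So $\nu$ lifts to a $D$-invariant element, and $\gamma_v|_D=0$. On the other hand, the $V_v$-invariants of $\F_\ell[V/W]$ are spanned by the sums over the fibers of $V/W\to V/V_v$, which map to zero. So $\gamma_v|_{V_v}\neq0$.

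Put $A:=\bigoplus_v\Hom(M_v,\mu_\ell)$. A homomorphism $\gal(F)\to E$ is a pair $(a,c)$, with $c:\gal(F)\to V$ and $a\in Z^1(F,{}_cA)$. The class $a\cup c^*\gamma_v$ is pulled back from $\HH^2(E,\mu_\ell)$, so it is unchanged by conjugation. For $v\in S_\ell$, let $c_v:\Gamma_v\to V_v$ be the projection. Inflation is injective on $\HH^1$, so $c_v^*\gamma_v\neq0$. Local duality provides $a_v$ with $a_v\cup c_v^*\gamma_v\neq0$.

Suppose that a global pair $(a,c)$ induces all the $(a_v,c_v)$. By reciprocity, $a\cup c^*\gamma_v$ is nonzero at some place $u(v)\neq v$, and then $c(\Gamma_{u(v)})\supset V_v$. This rules out $u(v)\in S_\ell$, and it forces $u(v)\mid\ell$ because $n_v\geq3$. Thus $u(v)\in U$. For $u\in U$, the space $c(\Gamma_u)$ has dimension at most $n_u$ and contains the direct sum of the $V_v$ with $u(v)=u$. Summing over $u$ contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor half}]
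Over any $K$, the sets $U_v$ of Theorem \ref{thm criterion} are disjoint and nonempty, so (a) implies (c). Let $K/\q$ be Galois. Clearly (a) implies (b). The numbers $n_v$, $v\mid\ell$, are all equal, so (b) implies (c) by Proposition \ref{prop example}. Under (c), choose disjoint singletons $U_v$ and the maps of Lemma \ref{lem Galois}. Theorem \ref{thm criterion} then gives (a).
\end{proof}

\begin{rem}
Condition (c) is not sufficient over every field. If $K$ is cubic and its places above $2$ have local degrees $1$ and $2$, Proposition \ref{prop example} applies to the set consisting of the second place.

The proposition also shows that no prime $\ell$ with $\mu_\ell\subset L$ can be ignored in Theorem \ref{thm T}. Apply it over $L$ to the set of all places above $\ell$, and take the Weil restriction to $K$. This is an $\ell$-group split by $L$ which, by Shapiro's lemma, lacks approximation in the set of places of $K$ above $\ell$.
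\end{rem}

\end{document}
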